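\documentclass[leqno,10pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}{Definition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\O{\mathrm{O}}
\def\D{\mathcal{D}}
\def\E{\mathcal{E}^{1,2}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Closed critical curves of the conformal strain]{Closed critical curves of the conformal strain:\\ a proof by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Dzhalilov, Musso and Nicolodi that the conformal strain functional on timelike curves of the $(1+2)$-Einstein universe has countably many inequivalent closed critical curves. Up to a sign and an additive constant, the period map is shown to be the gradient of a strictly convex function. The same calculations classify all closed critical curves.
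\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Conformal arclength is the most basic variational integral for curves in M\"obius geometry. Its extremals were integrated by Musso \cite{M1}, and the closed ones were classified by Musso and Nicolodi \cite{MN}. For timelike curves in the Einstein universe $\E$ its role is played by the conformal strain, introduced by Dzhalilov, Musso and Nicolodi \cite{DMN} and later studied in higher dimensions \cite{EM,EMN}. The closed spacelike extremals in $\E$ have recently been classified by Musso \cite{M2}.

\vskip0.1cm

Our subject is the existence theorem \cite[Theorem 11]{DMN}: the strain functional has a countably infinite family of pairwise inequivalent closed critical curves, with non-constant conformal curvatures. The argument in \cite{DMN} builds a canonical frame by successive reductions, derives the variational equations from the Maurer--Cartan equations, solves them by Jacobi functions, and expresses the trajectories through elliptic integrals of the third kind. A trajectory closes when a certain period map takes a rational value. The decisive fact, that this map is a bijection onto a plane domain, is stated there without proof, and we know of no proof in the literature. Its M\"obius analogue is proved in \cite{MN} by a detailed study of complete elliptic integrals and their derivatives, and its spacelike analogue is proved in \cite{M2}.

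\vskip0.1cm

This note has two aims. The first is to prove the existence theorem, bijection included, without moving frames or the theory of elliptic functions. The main point is that the period map is $(1,1)-\nabla G$, where $G$ is an average of rescaled copies of the square root of the larger eigenvalue of
$\left(\begin{smallmatrix}a^2&1\\1&b^2\end{smallmatrix}\right)$.
This function of $(a,b)$ is strictly convex by Rayleigh's principle, so the period map is open and injective. The second aim is to show that there are no further closed critical curves with non-constant curvatures, a question not settled in \cite{DMN}. Their equivalence classes therefore correspond bijectively to the rational points of
\[
 \Omega=\{(x,y)\in\R^2 \,:\, 0<y<x<1,\ x^2+y^2>1\}.
\]

Several ingredients are borrowed. The curves themselves, the Euler--Lagrange equations and the conserved momentum appear, in other notation, in \cite{DMN}, and the M\"obius version of the first order equation in \eqref{f} is in \cite{M1,MN}. Normalizing a null lift by its speed is standard (see \cite{EM,SZ}), and the operator $L$ below is the Lenard operator of KdV theory. Moving a period integral to another branch cut is a classical device for the spherical pendulum and the top \cite{Ko}, and it is a familiar feature of integrable systems that rotation numbers are derivatives of a single function. What appears to be new is the formula for $G$ that exhibits its convexity, and the use of the skew-adjointness of $L$ in this problem. Everything we need from these sources is proved below.

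\vskip0.1cm

Section \ref{s:curves} recalls the definitions. In Section \ref{s:functional} we compute the first variation (Proposition \ref{p:variation}) and exhibit a two-parameter family of critical curves (Proposition \ref{p:family}). In Section \ref{s:closed} we study the period map (Proposition \ref{p:period}) and complete the proof of the existence theorem (Theorem \ref{t:main}). Section \ref{s:class}, on which that proof does not depend, contains the classification (Theorem \ref{t:class}).

\section{Timelike curves in the Einstein universe}\label{s:curves}

\subsection{The Einstein universe}

Write $\R^{2,3}=\C\oplus\C\oplus\R$, with the real scalar product whose quadratic form is $-|z_1|^2+|z_2|^2+z_3^2$. The \emph{Einstein universe} $\E$ is the space of null rays, identified with the Lorentzian submanifold $\{|z_1|=1,\ |z_2|^2+z_3^2=1\}$. All curves in $\E$ are assumed smooth, timelike and future-directed; the last condition means that $\arg z_1$ increases.

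The group $\O(2,3)$ acts conformally on $\E$. Its four components correspond to those of $\O(2)\times\O(3)$. Two curves are \emph{conformally equivalent} if they differ by a change of parameter and an element of the identity component.

\subsection{The strain and the normalized lift}

Let $\Gamma(t)$ be a lift of a curve $\gamma(t)$ to the null cone. The span of $\Gamma,\Gamma',\Gamma''$ has signature $(-,-,+)$. If $\mathrm{pr}$ is the projection onto the spacelike plane orthogonal to it, the \emph{infinitesimal strain} is
\[
 \sigma_\gamma=\left(\frac{\ip{\mathrm{pr}\,\Gamma'''}{\mathrm{pr}\,\Gamma'''}}{|\ip{\Gamma'}{\Gamma'}|}\right)^{1/4}dt .
\]
Rescaling the lift leaves the quotient unchanged, and a change of parameter multiplies it by the fourth power of the derivative. Hence $\sigma_\gamma$ is conformally invariant. The curve is \emph{generic} if $\sigma_\gamma$ has no zeros. It then has a \emph{conformal parameter} $u$, unique up to translation, with $\sigma_\gamma=du$.

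For any parametrization there is exactly one lift with $\ip{\Gamma'}{\Gamma'}=-1$, the \emph{normalized lift}. Using this lift, put
\[
 h=-\tfrac12\ip{\Gamma''}{\Gamma''},\qquad Lf=f'''+2hf'+h'f,\qquad N=L\Gamma .
\]
Since $Lf=f'''+hf'+(hf)'$, the operator $L$ is formally skew-adjoint. Differentiating $\ip\Gamma\Gamma=0$ and $\ip{\Gamma'}{\Gamma'}=-1$ gives
\begin{equation}\label{gram}
\begin{gathered}
 \ip{\Gamma}{\Gamma'}=\ip{\Gamma'}{\Gamma''}=\ip{\Gamma}{\Gamma'''}=0,\\
 \ip{\Gamma}{\Gamma''}=1,\qquad \ip{\Gamma'}{\Gamma'''}=2h,\qquad \ip{\Gamma''}{\Gamma'''}=-h'.
\end{gathered}
\end{equation}
So $N$ is orthogonal to $\Gamma,\Gamma',\Gamma''$. Therefore $N=\mathrm{pr}\,\Gamma'''$, and
\begin{equation}\label{strain}
 \sigma_\gamma=\ip NN^{1/4}dt .
\end{equation}
In a conformal parameter, the function $h(u)$ is a conformal invariant up to translation of $u$. It is the conformal curvature denoted by $h$ in \cite{DMN}.

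\section{The strain functional and its critical curves}\label{s:functional}

\subsection{The first variation}

A generic curve is \emph{critical} if the \emph{strain functional} $\int\sigma_\gamma$ is stationary under every compactly supported variation $\gamma_s$, the integral being taken over a compact interval containing the support.

\begin{prop}\label{p:variation}
Let $\gamma$ be parametrized by conformal parameter, let $\Gamma_s$ be the normalized lifts of a compactly supported variation, and let $V=\partial_s\Gamma_s|_{s=0}$. Then $\ip{\Gamma}{V}=0$ and
\begin{equation}\label{variation}
 \frac{d}{ds}\Big|_{s=0}\int\sigma_{\gamma_s}=-\frac12\int\ip{L^2\Gamma+\Gamma''}{V}\,du .
\end{equation}
In particular, $\gamma$ is critical if $L^2\Gamma+\Gamma''$ is everywhere proportional to $\Gamma$.
\end{prop}

\begin{proof}
The $s$-derivative of $N$ is $LV$ plus a combination of $\Gamma$ and $\Gamma'$, both orthogonal to $N$. Since $\ip NN=1$ at $s=0$, formula \eqref{strain} shows that the first variation is
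\[
 \frac12\int\ip{N}{LV}\,du=-\frac12\int\ip{LN}{V}\,du .
\]
The conditions $\ip{\Gamma_s}{\Gamma_s}=0$ and $\ip{\Gamma_s'}{\Gamma_s'}=-1$ give $\ip\Gamma V=\ip{\Gamma'}{V'}=0$. Thus $\int\ip{\Gamma''}{V}\,du=0$, and \eqref{variation} follows.
\end{proof}

\subsection{A family of critical curves}

We begin with an identity. Let $k,q$ be real functions with $k''+qk=0$, and let $a_1=a$, $a_2=b$ be positive constants. For $j=1,2$, set
\begin{equation}\label{Pf}
 P_j=k^2+a_j^2,\qquad \theta_j(u)=\int_0^u\frac{a_j}{P_j},\qquad f_j=\sqrt{P_j}\,e^{i\theta_j}.
\end{equation}
Then
\begin{equation}\label{f}
 \frac{f_j'}{f_j}=\frac{kk'+ia_j}{P_j},\qquad
 \frac{f_j''}{f_j}+q-a_j^2=-\frac{a_j^2}{P_j^2}\left(P_j^2-qP_j+1-k'^2\right).
\end{equation}
The first formula is immediate. Adding its derivative to its square gives
\[
 \frac{f_j''}{f_j}=\frac{k'^2-qk^2}{P_j}-\frac{k^2k'^2+a_j^2}{P_j^2},
\]
which becomes the second formula on substituting $k^2=P_j-a_j^2$.

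Now suppose that $0<a<b$ and $ab\le1$, and let $k:\R\to\R$ be the solution of
\begin{equation}\label{k}
 k''+(2k^2+a^2+b^2)k=0,\qquad k(0)=0,\quad k'(0)=\sqrt{1-a^2b^2}.
\end{equation}
We take $q=2k^2+a^2+b^2$. With conservation of energy, this gives
\begin{equation}\label{energy}
 P_1+P_2=q,\qquad P_1P_2=1-k'^2 .
\end{equation}
If $ab=1$, then $k=0$. If $ab<1$, the point $(k,k')$ runs around an oval symmetric in both axes. So $k$ oscillates between two values $\pm k_0$, where $k_0>0$, with a least period $\omega$, and $k(u+\omega/2)=-k(u)$. In both cases, let $\gamma_{a,b}$ be the curve of rays spanned by
\begin{equation}\label{curve}
 \Gamma=\left(\frac{f_1}{a\sqrt{b^2-a^2}},\ \frac{f_2}{b\sqrt{b^2-a^2}},\ \frac{k}{ab}\right).
\end{equation}

\begin{prop}\label{p:family}
Each $\gamma_{a,b}$ is a critical curve in $\E$, with conformal parameter $u$, normalized lift $\Gamma$, and $2h=3k^2+a^2+b^2$. Distinct pairs $(a,b)$ give inequivalent curves.
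\end{prop}

\begin{proof}
Let $J$ be the skew-adjoint map $(z_1,z_2,z_3)\mapsto(iaz_1,ibz_2,0)$. From $|f_j|^2=k^2+a_j^2$ and $|f_j|^2\theta_j'=a_j$ we read off
\[
 \ip\Gamma\Gamma=0,\qquad \ip{J\Gamma}{J\Gamma}=1,\qquad \ip{J\Gamma}{\Gamma'}=0 .
\]
By \eqref{energy}, the last parenthesis in \eqref{f} vanishes. Hence, component by component,
\begin{equation}\label{system}
 (k^2-J^2)\Gamma'=(kk'+J)\Gamma,\qquad \Gamma''+q\Gamma+J^2\Gamma=0 .
\end{equation}
It follows that $\ip{\Gamma'}{\Gamma'}=-\ip{\Gamma}{\Gamma''}=\ip{\Gamma}{J^2\Gamma}=-1$. So $\Gamma$ is the normalized lift of a timelike curve, which is future-directed because $\theta_1'>0$.

Differentiate the second equation in \eqref{system} and add the first. As $q'=4kk'$, the result is
\[
 \Gamma'''+(q+k^2)\Gamma'+3kk'\Gamma=J\Gamma .
\]
Its scalar product with $\Gamma'$ gives $2h=q+k^2=3k^2+a^2+b^2$, by \eqref{gram}. The equation therefore says that $L\Gamma=J\Gamma$. Thus $\ip NN=1$, and $u$ is a conformal parameter. Since $J$ is constant, $L^2\Gamma=J^2\Gamma=-\Gamma''-q\Gamma$, and the curve is critical by Proposition \ref{p:variation}.

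Finally, the minimum and maximum of $h$ determine $a^2+b^2$ and $\max k^2$. They also determine $a^2b^2$, because $P_1P_2=1$ where $k^2$ is largest. So $(a,b)$ is a conformal invariant.
\end{proof}

\section{Closed critical curves}\label{s:closed}

\subsection{The period map}

\begin{defn}
Let $\D=\{(a,b):0<a<b,\ ab<1\}$. The \emph{period map} $\Psi:\D\to\R^2$ has components $\Psi_j=\theta_j(\omega)/2\pi$, $j=1,2$.
\end{defn}

For $(a,b)\in\R^2$, let $r=r(a,b)$ be the positive square root of the larger eigenvalue of
\[
 A=\begin{pmatrix}a^2&1\\1&b^2\end{pmatrix}.
\]
This eigenvalue is simple and exceeds both diagonal entries, so $r$ is smooth and $r>\max(|a|,|b|)$. For $(a,b)\in\D$ we have $k'^2=R(k)$, where
\[
 R(\zeta)=1-(\zeta^2+a^2)(\zeta^2+b^2)=-\det(\zeta^2+A)=(k_0^2-\zeta^2)(\zeta^2+r^2).
\]
Integrating over a quarter of a period, we find
\begin{equation}\label{period}
 \Psi_j=\frac2\pi\int_0^{k_0}\alpha_j,\qquad \alpha_j=\frac{a_j\,d\zeta}{(\zeta^2+a_j^2)\sqrt{R(\zeta)}} .
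\end{equation}

\begin{prop}\label{p:period}
On $\D$ we have $\Psi=(1,1)-\nabla G$, where
\[
 G(a,b)=\frac2\pi\int_0^{\pi/2}r\bigl(a\sqrt{\cos\phi},\,b\sqrt{\cos\phi}\,\bigr)\,\frac{d\phi}{\sqrt{\cos\phi}} .
\]
The function $G$ is smooth on $\R^2$ with positive definite Hessian, and $\Psi$ is a diffeomorphism of $\D$ onto $\Omega$.
\end{prop}

\begin{proof}
Since $1/\sqrt{\cos\phi}$ is integrable, $G$ is smooth and may be differentiated under the integral sign.

\vskip0.1cm
(1) \emph{The formula.} On the open first quadrant, take $\sqrt R=\sqrt{k_0^2-\zeta^2}\,\sqrt{\zeta^2+r^2}$ with principal square roots. Its boundary values are positive on $[0,k_0)$ and on $i[0,r)$, imaginary on $(k_0,\infty)$, and equal to $i\sqrt{-R(i\kappa)}$ at $i\kappa$ for $\kappa>r$. The form $\alpha_j$ is holomorphic in the quadrant, decays like $|\zeta|^{-4}$, and has integrable singularities at $k_0$ and $ir$. At $ia_j$ it has a simple pole with residue $1/(2i)$, because $R(ia_j)=1$.

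By Cauchy's theorem, $\alpha_j$ has the same integral along the positive real axis as along the positive imaginary axis, indented to the right of $ia_j$. We compare real parts. The pieces on $(k_0,\infty)$ and on $i[0,r)$ contribute nothing, and the indentation contributes $\pi i/(2i)=\pi/2$. Hence
\begin{equation}\label{cut}
 \frac\pi2\,\Psi_j=\frac\pi2-\int_r^\infty\frac{a_j\,d\kappa}{(\kappa^2-a_j^2)\sqrt{(\kappa^2-a^2)(\kappa^2-b^2)-1}} .
\end{equation}
Introduce $\phi\in(0,\pi/2)$ by
\[
 (\kappa^2-a^2)(\kappa^2-b^2)=\frac1{\cos^2\phi},\qquad\text{that is,}\qquad
 \kappa=\frac{r(a\sqrt{\cos\phi},\,b\sqrt{\cos\phi}\,)}{\sqrt{\cos\phi}} .
\]
The square root in \eqref{cut} becomes $\tan\phi$. Logarithmic differentiation of the first relation gives
\[
 T\,\frac{\partial\kappa}{\partial\phi}=\tan\phi,\qquad
 T\,\frac{\partial\kappa}{\partial a_j}=\frac{a_j}{\kappa^2-a_j^2},\qquad
 \text{where}\quad T=\frac{\kappa}{\kappa^2-a^2}+\frac{\kappa}{\kappa^2-b^2}.
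\]
So the integral in \eqref{cut} is $\int_0^{\pi/2}(\partial\kappa/\partial a_j)\,d\phi=\frac\pi2\,\partial G/\partial a_j$, as required.

\vskip0.1cm
(2) \emph{Convexity.} Fix $p\in\R^2$, and let $v$ be a unit eigenvector for the larger eigenvalue of $A$ at $p$. Then $v_1v_2>0$, since $v_2=(r^2-a^2)v_1$ at $p$. By Rayleigh's principle,
\[
 r(a,b)\ \ge\ \sqrt{v_1^2a^2+v_2^2b^2+2v_1v_2}
\]
for all $(a,b)$, with equality at $p$. Up to a positive factor and a rescaling of the variables, the right side is $\sqrt{a^2+b^2+1}$, whose Hessian is positive definite. The difference of the two sides has a minimum at $p$, so the Hessian of $r$ at $p$ is positive definite too. Integrating in $\phi$, we see that $G$ has positive definite Hessian everywhere. Consequently $(1,1)-\nabla G$, which we still call $\Psi$, is a diffeomorphism of $\R^2$ onto an open set.

\vskip0.1cm
(3) \emph{The image.} If $(x,y)\in\Omega$, then $|1-x|+|1-y|<1$. As $G\ge\max(|a|,|b|)$, the function $G-(1-x)a-(1-y)b$ attains a minimum. Hence $\Omega\subset\Psi(\R^2)$.

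The strictly convex function $G$ is even in each variable and symmetric in $a,b$. So $\partial_aG$ has the sign of $a$, and $\partial_bG-\partial_aG$ has the sign of $b-a$. Thus $\Psi(0,0)=(1,1)$, and the wedge $W=\{0<a<b\}$ is the preimage of the wedge $W'=\{y<x<1\}$.

As $(a,b)\in\D$ tends to a point of $H=W\cap\{ab=1\}$, we have $k_0\to0$ and $r^2\to a^2+b^2$. The substitution $\zeta=k_0\sin t$ in \eqref{period} then shows that $\Psi_j=1/(a_jr)$ on $H$, that is, $\Psi=(b,a)/\sqrt{a^2+b^2}$. So $\Psi$ maps $H$ onto the arc $C=\{x^2+y^2=1,\ 0<y<x\}$.

Now $\D$ and $\Omega$ are the components of $W\setminus H$ and $W'\setminus C$ adjacent to the vertices of the wedges. The connected set $\Psi(\D)\subset W'\setminus C$ accumulates at $(1,1)$, so it lies in $\Omega$. The connected set $\Psi^{-1}(\Omega)\subset W\setminus H$ then contains $\D$, so it equals $\D$.
\end{proof}

\subsection{The existence theorem}

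\begin{thm}\label{t:main}
The conformal strain functional has a countably infinite family of pairwise inequivalent closed critical curves with non-constant conformal curvature. More precisely, $\Psi$ induces a bijection between the equivalence classes of closed curves $\gamma_{a,b}$, $(a,b)\in\D$, and the set $\Omega\cap\Q^2$.
\end{thm}

\begin{proof}
Replacing $u$ by $u+\omega$ multiplies the three components of \eqref{curve} by $e^{2\pi i\Psi_1}$, $e^{2\pi i\Psi_2}$ and $1$. So $\gamma_{a,b}$ is closed if $\Psi(a,b)\in\Q^2$. Conversely, if it is closed, its normalized lift $\Gamma$ is periodic in $u$. The third component shows that the period is a multiple of $\omega$, and so $\Psi(a,b)\in\Q^2$. Propositions \ref{p:family} and \ref{p:period} give the rest.
\end{proof}

\begin{remark}
The first assertion does not need step (3) of Proposition \ref{p:period}. It is enough that $\Psi$ is injective with open image.
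\end{remark}

\begin{remark}
The parameters of \cite{DMN} are $e_1=-r^2$, $e_2=k_0^2$, $\xi_1=a$, $\xi_2=b$, and $\D$ corresponds to the region called $\D^*$ there. In the arXiv version of that paper, the image of the period map is printed as $\{0<x<y,\ 1-y^2<x<1\}$. This appears to be a misprint: the values $(3/4,2/3)$ and $(4/5,3/4)$ in its examples lie in $\Omega$ and not in that set.
\end{remark}

\section{Classification of the closed critical curves}\label{s:class}

For $ab=1$, the curve $\gamma_{a,b}$ is $u\mapsto(e^{ibu},e^{iau},0)$. It is homogeneous, hence has constant curvatures, and it is closed exactly when $a/b\in\Q$. These curves complete the list.

\begin{thm}\label{t:class}
Every closed critical curve is equivalent to exactly one $\gamma_{a,b}$, where either $(a,b)\in\D$ and $\Psi(a,b)\in\Q^2$, or $ab=1$ and $a/b\in\Q\cap(0,1)$. In particular, the set of all equivalence classes of closed critical curves is countably infinite.
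\end{thm}

\begin{proof}
Let $\gamma$ be a closed critical curve, parametrized by conformal parameter, with period $\ell$. It suffices to show that $\gamma$ is equivalent to some $\gamma_{a,b}$.

\vskip0.1cm
(1) \emph{The momentum.} Let $B$ be a unit field orthogonal to $\Gamma,\Gamma',\Gamma'',N$. Differentiating scalar products and using \eqref{gram}, we get
\begin{equation}\label{frenet}
 N'=-\Gamma+kB,\qquad B'=-kN
\end{equation}
for some function $k$; up to sign, it is the other conformal curvature of \cite{DMN}. Put $q=2h-k^2$. Then $N''=-\Gamma'+k'B-k^2N$, and one more differentiation gives
\[
 LN+\Gamma''+q\Gamma=(h'-3kk')N+(k''+qk)B .
\]
The tangent space of $\E$ is $\Gamma^\perp/\R\Gamma$, so $\ip NV$ and $\ip BV$ in \eqref{variation} can be arbitrary compactly supported functions. Hence $h'=3kk'$ and $k''+qk=0$.

It follows that $X=\Gamma''+q\Gamma$ and $Y=k'\Gamma-k\Gamma'$ satisfy $X'=N+kY$ and $Y'=-kX$. Let $v\wedge w$ denote the skew-adjoint map $\ip{v}{\cdot}\,w-\ip{w}{\cdot}\,v$, and define
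\[
 J=X\wedge N+Y\wedge B-\Gamma\wedge\Gamma' .
\]
Then $J$ is constant, because
\[
 J'=kY\wedge N+X\wedge(kB-\Gamma)-kX\wedge B-kY\wedge N-\Gamma\wedge\Gamma''=0 .
\]
Moreover $J\Gamma=N$ and $JN=-X$. So $X=-J^2\Gamma$, which together with $X'=N+kY$ gives both equations \eqref{system}.

\vskip0.1cm
(2) \emph{Its normal form.} Consider the positive semidefinite form
\[
 \beta(v,w)=\int_0^\ell\ip\Gamma v\ip\Gamma w\,du .
\]
Since $\ip{\Gamma}{Jv}=-L\ip\Gamma v$ and $L$ is skew-adjoint on periodic functions, $J$ is skew-adjoint for $\beta$. A nonzero vector with $\beta(v,v)=0$ is orthogonal to $\Gamma,\Gamma',\Gamma''$, hence spacelike. By compactness of the set of non-spacelike rays, $\beta+\varepsilon\ip\cdot\cdot$ is positive definite for small $\varepsilon>0$ (this is the argument of Finsler's lemma).

Represent $\ip\cdot\cdot$ by a symmetric operator with respect to this definite form. The map $J$ commutes with that operator, so it preserves the sum of the negative eigenspaces and the sum of the positive ones. These are orthogonal definite subspaces of $\R^{2,3}$, of dimensions $2$ and $3$. Acting by $\O(2,3)$, we may therefore assume that $J(z_1,z_2,z_3)=(iaz_1,ibz_2,0)$ with $a,b\ge0$.

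If $Jv=0$, then $\ip Nv=0$. By \eqref{frenet}, $\ip Bv$ is then constant and $\ip\Gamma v=k\ip Bv$. If this constant is zero, $v$ is orthogonal to $\Gamma,\Gamma',\Gamma'',N,B$, so $v=0$. Thus $\ker J$ is a line. Hence $a,b>0$, and the component $z_3$ of $\Gamma$ is a constant multiple of $k$.

\vskip0.1cm
(3) \emph{The curve.} Define $P_j$ and $f_j$ by \eqref{Pf}. The first equations of \eqref{f} and \eqref{system} show that $z_j=c_jf_j$ for constants $c_1,c_2\in\C$. The relations $\ip{J\Gamma}{\Gamma'}=0$, $\ip{J\Gamma}{J\Gamma}=1$ and $\ip\Gamma\Gamma=0$ give, in turn,
\[
 a|c_1|=b|c_2|,\qquad a^2|c_1|^2(b^2-a^2)=1,\qquad z_3=\pm k/(ab).
\]
So $a<b$, and $\Gamma$ has the form \eqref{curve} up to two constant phases and a sign. By the second equations of \eqref{f} and \eqref{system}, the distinct numbers $P_1,P_2$ are the roots of $P^2-qP+1-k'^2$. This is \eqref{energy}. Hence $ab\le1$ and $k$ is a translate of the solution of \eqref{k}.

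Up to a shift of $u$, the original curve is therefore $F\cdot\gamma_{a,b}$ for some $F\in\O(2,3)$. Both curves are future-directed, so $F$ lies in the identity component or in the component of the reflection $z_3\mapsto-z_3$. The latter component contains a symmetry of $\gamma_{a,b}$. For $ab=1$ it is the reflection itself, and for $ab<1$ it is $\mathrm{diag}(e^{\pi i\Psi_1},e^{\pi i\Psi_2},-1)$, which shifts $u$ by $\omega/2$. So $F$ can be chosen in the identity component.
\end{proof}

\end{document}
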